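\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hH}{{\mathcal{H}}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Fermion-induced insulating phases of lattice bosons at arbitrarily strong tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization of a three-site Bose-Fermi ring has indicated that the inter-species interaction can make bosons insulating at incommensurate filling, at strong bosonic tunneling, and with large number fluctuations. We prove that such a phase exists in the thermodynamic limit, in every dimension. For any boson tunneling, boson repulsion and boson density, we find a range of inter-species interaction and fermion tunneling in which an arbitrarily small density of fermions makes the bosons incompressible. The boson charge gap is at least any prescribed fraction of the boson repulsion, and the one-body density matrix decays exponentially. Each fermion binds a large number of bosons, and virtual fermion tunneling keeps these composites apart. We also show that fast fermions are necessary: without them, no attraction, however strong, suppresses the tunneling correlation of a large system.
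\end{abstract}
\maketitle

\section{Introduction}

Bosonic atoms in an optical lattice form a Mott insulator when their filling is an integer and their tunneling $T_b$ is small compared with their repulsion $U_{bb}$ \cite{Greiner}. An admixture of fermions reduces the coherence of the bosons \cite{exp} and relaxes the first requirement. For tunneling small compared with the interactions, Lewenstein \emph{et al.} \cite{Lewenstein} predicted phases of composites made of one fermion and several bosons or bosonic holes. Insulators at noninteger boson filling, and density waves induced by fast fermions, have since been studied with numerical methods and effective theories \cite{Zujev,Titvinidze,Mering}.

Caballero-Ben\'\i tez and Ostrovskaya \cite{CO} found that on a three-site ring the second requirement can be dropped as well. Their numerical phase diagrams contain an interaction-induced insulator at $U_{bb}\lesssim T_b$, in which the bosons gather on the site of a fermion. It occurs at incommensurate filling and has large on-site number fluctuations. A calculation with one or two fermions cannot decide whether this is a phase of an extended system. Indeed, many such clusters tend to merge into a droplet, inside which the bosons tunnel freely.

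Rigorous results on insulators cover a different regime. The Mott phase is established for bosons at small tunneling \cite{FFU} and for hard-core bosons in a strong staggered potential \cite{ALSSY}. Recently Grover \cite{Grover} proved a charge gap for the strongly repulsive Hubbard model on any graph, with no assumption on the neutral excitations. In all of these theorems the tunneling is small compared with the local energy of a charge defect.

In this paper we prove that the insulator of Ref.~\cite{CO} has a counterpart on every regular lattice, for every value of $T_b/U_{bb}$. The gap is of order $U_{bb}$, so both tunneling amplitudes may exceed it by an arbitrarily large factor. The particle numbers are fixed, and the boson density is arbitrary. The price is that the composites must be large and the fermions fast.

The repulsion of composites through virtual fermion tunneling is known from perturbation theory \cite{Lewenstein} and from the Falicov-Kimball model \cite{KL}. From Refs.~\cite{ALSSY,Grover} we take the idea of following a charge through imaginary time while resumming the rest of the system. We also use space-time blocks as in Refs.~\cite{BKU,DFF}. The new steps are an energy inequality that treats the fermion tunneling exactly, an expansion with two kinds of defects on different time scales, and an argument that fixes the fermion number.

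\section{The model and its low-energy configurations}

Let $\Lambda$ be a connected graph with $L$ sites, each having $z\ge2$ neighbors, and let $d(x,y)$ be the graph distance. The Bose-Fermi-Hubbard Hamiltonian is
\begin{align}
\hH={}&-T_bK-T_f\sum_{\ev{x,y}}(f_x^\dagger f_y+f_y^\dagger f_x)\nonumber\\
&+\sum_x\Big[\frac{U_{bb}}{2}n_x(n_x-1)+U_{bf}\,n_xm_x\Big],
\end{align}
where $K=\sum_{\ev{x,y}}(b_x^\dagger b_y+b_y^\dagger b_x)$, $n_x=b_x^\dagger b_x$ and $m_x=f_x^\dagger f_x$. We assume $T_b\ge0$ and $U_{bb}>0$. The boson number per site is not truncated. With $\rho_b=N_b/L$, we define
\begin{equation}
\eta_b=\frac{\ev{K}}{zN_b},\qquad
\sigma^2=\frac{1}{L\rho_b^2}\sum_x\ev{n_x^2}-1 .
\end{equation}
In a homogeneous state, $|\eta_b|$ and $\sigma$ are the tunneling correlation and the relative number fluctuation used in Ref.~\cite{CO}.

For an integer $s$, the number of bosons in a composite, put
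\begin{equation}
r=\max\Big(1,\frac{T_b}{U_{bb}}\Big),\quad
w=\frac{|U_{bf}|}{sU_{bb}},\quad
j=\frac{T_f^2}{s^2|U_{bf}|U_{bb}} .
\end{equation}

\begin{theorem}\label{main}
For every $z$ and $0<\delta<1$ there are constants $A,C$ with the following property. Suppose that
\begin{equation}\label{cond}
j\ge Ar,\qquad w\ge j^2,\qquad s\ge w^3 .
\end{equation}
Let $M\ge1$ be an integer with $2(z+1)(M-1)\le L$. Fix $N_f=M$ if $U_{bf}<0$, and $N_f=L-M$ if $U_{bf}>0$. Let $\mathcal E(N_b)$ be the lowest energy of $\hH$ with $N_b$ bosons.

(i) There is a $\mu_0$, independent of $\Lambda$ and $M$, such that for all integers $Q\ge-sM$,
\begin{equation}\label{gap}
\mathcal E(sM+Q)-\mathcal E(sM)\ge\mu_0Q+\tfrac12(1-\delta)U_{bb}|Q| .
\end{equation}

(ii) In every ground state with $N_b=sM$,
\begin{equation}\label{decay}
|\ev{b_x^\dagger b_y}|\le Cs\,e^{-d(x,y)}\qquad(x\ne y).
\end{equation}

(iii) In every such state,
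\begin{equation}\label{fluct}
|\eta_b|\le\frac1s,\qquad \sigma^2\ge\Big(1-\frac1s\Big)\frac LM-1 .
\end{equation}
\end{theorem}

By Eq.~(\ref{gap}), the charge gap $\mathcal E(sM+1)+\mathcal E(sM-1)-2\mathcal E(sM)$ is at least $(1-\delta)U_{bb}$. The three-site ring is the case $z=2$, $L=3$, $M=1$.

Conditions (\ref{cond}) can be met for any $T_b$ and $U_{bb}$. Choose $j$, $w$ and $s$ in turn, and set $|U_{bf}|=swU_{bb}$ and $|T_f|=(jws^3)^{1/2}U_{bb}$. Given any density $\rho>0$, take $s>2(z+1)\rho$ and $M=\lfloor\rho L/s\rfloor$. Then $\rho_b\to\rho$ as $L\to\infty$, and for attraction the fermion density $\rho/s$ is as small as desired. On a periodic cubic lattice of any dimension, Eq.~(\ref{decay}) bounds the occupation of every momentum mode by $\rho_b+O(s)$, so there is no condensate.

The proof occupies the rest of this section and Secs.~\ref{lock}--\ref{filling}.

\subsection{Composites and defects}

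The map $f_x\to f_x^\dagger$ exchanges $N_f$ with $L-N_f$, reverses the signs of $T_f$ and $U_{bf}$, and adds a multiple of $N_b$ to $\hH$. We allow both signs of $T_f$, so it suffices to treat $U_{bf}=-W<0$. We set $U_{bb}=1$ and write
\[
\tau=|T_f|,\qquad J=\frac{\tau^2}{Ws}=js,\qquad
g_x=\mathrm{sgn}(T_f)\sum_{y\sim x}f_y .
\]
The fermion hopping terms at $x$ are $-\tau(f_x^\dagger g_x+g_x^\dagger f_x)$, and $\{g_x,g_x^\dagger\}=z$. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $z$ and $\delta$. We take $A$ large compared with them. From (\ref{cond}),
\begin{equation}\label{small}
\frac{\tau^2}{s^4}\le\frac1w,\qquad \frac{\tau}{Ws}\le\frac1w,\qquad
\frac{\tau^4}{s^6}\le\frac Jj .
\end{equation}

For $|\theta|\le(1-\delta)/2$ we consider, on the whole Fock space,
\begin{equation}
H=\hH-\mu N_b+\kappa N_f+p(N_f),
\end{equation}
where
\begin{gather*}
\mu=-W+s-\tfrac12+zj+\theta,\qquad
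\kappa=\tfrac12s^2+2zJ+\theta s,\\
p(N)=\tfrac14J|N-M| .
\end{gather*}
The last term will select $N_f=M$. The sectors of fixed $(N_b,N_f)$ have finite dimension, and their energies diverge with $N_b$. Hence $H$ has a lowest eigenvalue $E_0$.

The on-site energy in $H$ is $u(n_x)+v(n_x)m_x$. With $q=n-s$,
\begin{gather}
u(n)=\tfrac12n(n-1)-\mu n\ge\tfrac34Wn,\quad v(n)=\kappa-Wn,\nonumber\\
u(n)+v(n)=zJ+\tfrac12q^2-(zj+\theta)q .\label{uv}
\end{gather}
The terms $zJ$ and $-zjq$ are chosen to cancel the energy gained by virtual fermion tunneling.

Call an occupation number \emph{low} if $n\le s/4w$, \emph{high} if $n\ge s/2$, and \emph{intermediate} otherwise. Since $s^2/2\le\kappa\le s^2$,
\begin{equation}\label{pot}
\begin{aligned}
v(n)&\ge s^2/4&&(n\text{ low}),\\
a(n):=-v(n)&=Wn\,[1+O(1/w)]&&(n\text{ high}).
\end{aligned}
\end{equation}
Let $\epsilon(n)=Wn$ for low $n$ and $\epsilon(n)=(n-s)^2$ otherwise. Note that $n\le s+\epsilon(n)$. The defect energy of a set $Y$ of sites is
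\begin{equation}
V_Y=\sum_{x\in Y}\epsilon(n_x)+J\,\#\{\text{bonds in $Y$ with no low end}\}.
\end{equation}

A site is \emph{regular} if it has no bosons, or if it has $s$ bosons and its neighbors have none. If $Y$ contains all occupied neighbors of its occupied sites, then
\begin{equation}\label{irr}
\#\{\text{irregular sites in }Y\}\le(z+1)V_Y .
\end{equation}
Indeed, every irregular site can be assigned to a nonzero term of $V_Y$ at that site, at a neighbor, or on an incident bond, and each such term is at least $1$.

\subsection{Energy of a frozen configuration}

For $X\subset\Lambda$ and boson numbers $\nu=(\nu_x)_{x\in X}$, let $H_{X,\nu}$ be the compression of $H$ to the states with $n_x=\nu_x$ on $X$. It contains all fermion hopping terms and all boson hopping terms outside $X$. Its lowest eigenvalue satisfies $E(X,\nu)\ge E_0$. For fixed $X$ we regard all these operators as acting on one space.

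\begin{lemma}\label{pin}
Let $\phi$ be a normalized eigenvector of $H_{X,\nu}$ with definite $N_f$ and eigenvalue $E\le E(X,\nu)+J$. Let $x\in X$.

(a) If $\nu_x$ is low, $\|f_x\phi\|\le C\tau s^{-2}\|g_x\phi\|\le C\tau s^{-2}$.

(b) If $\nu_x$ is high, $\|f_x^\dagger\phi\|\le C/w$.

(c) If $\nu_x$ is high, $E=E(X,\nu)$, and all neighbors $y$ of $x$ lie in $X$ and have $\nu_y=0$, then
\[
\|f_x^\dagger\phi\|^2=\frac{z\tau^2}{(W\nu_x)^2}\,[1+O(1/w)] .
\]
\end{lemma}

\pf Put $G=H_{X,\nu}-E\ge-J$. Commuting $G$ with $f_x$ and $f_x^\dagger$ gives
\begin{align}
[G+v(\nu_x)+\zeta]f_x\phi&=\tau g_x\phi,\nonumber\\
[G-v(\nu_x)+\zeta']f_x^\dagger\phi&=-\tau g_x^\dagger\phi,\label{eom}
\end{align}
where the numbers $\zeta,\zeta'=\pm J/4$ come from $p$. Parts (a) and (b) follow from (\ref{small}) and (\ref{pot}).

In case (c), part (a) at the neighbors gives $\|g_x^\dagger\phi\|^2=z-\|g_x\phi\|^2=z-O(1/w)$. Equation (\ref{eom}) at the neighbors gives $\|Gg_x^\dagger\phi\|\le Cs^2$. At $x$ it gives
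\[
\|f_x^\dagger\phi\|^2=\tau^2\ev{g_x^\dagger\phi,[G+a(\nu_x)+\zeta']^{-2}g_x^\dagger\phi}.
\]
The upper bound follows from $G\ge0$. The lower bound follows from Jensen's inequality, because $s^2\le2W\nu_x/w$.\eop

It will be useful to separate the terms at one site $x\in X$:
\begin{align}
H_{X,\nu}={}&H'_x+u(\nu_x)+v(\nu_x)m_x-\tau(f_x^\dagger g_x+g_x^\dagger f_x)\nonumber\\
&+p(N_f)-p(N_f-m_x).\label{split}
\end{align}
The operator $H'_x$ does not depend on $\nu_x$ and does not act on the fermion mode $x$. Let $\nu^0$ be $\nu$ with $\nu_x$ replaced by $0$. Compressing $H_{X,\nu^0}$ to $m_x=0$ shows that $H_x'\ge E(X,\nu^0)$. Also, for any $a>0$, positivity of $(af_x+\tau g_x)(af_x^\dagger+\tau g_x^\dagger)$ gives
\begin{equation}\label{square}
a(1-m_x)-\tau(f_x^\dagger g_x+g_x^\dagger f_x)\ge-\frac{\tau^2}{a}g_xg_x^\dagger .
\end{equation}

Write $\bar Y$ for the set $Y$ together with all its neighbors.

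\begin{lemma}\label{frozen}
For every $Y\subset\Lambda$ and every $\nu$ on $X=\bar Y$,
\[
E(X,\nu)\ge E_0+cV_Y(\nu).
\]
\end{lemma}

\pf We change $\nu$ one site at a time, in four rounds, and bound from below the decrease of $E(X,\nu)$. At each change $n=\nu_x$, $q=n-s$, and $\phi$ is a lowest eigenvector before the change.

\emph{1. Empty the low sites of $X$.} Use $\phi$ as a trial vector after the change. By Lemma~\ref{pin}(a), the decrease is at least $u(n)-Wn\ev{m_x}\ge Wn/2$.

\emph{2. Empty the intermediate sites of $X$.} Here both $u(n)$ and $u(n)+v(n)$ are at least $s^2/8$. By (\ref{split}), the decrease is at least $s^2/8-\sqrt z\,\tau-J/4\ge s^2/10$.

\emph{3. As long as two high sites of $X$ are adjacent, empty one of them.} Lemma~\ref{pin}(b) at the high neighbor gives $\|g_x^\dagger\phi\|^2\le z-1+O(1/w)$. Moreover,
\[
\tau^2/a(n)=J+O(j|q|+J/w).
\]
By (\ref{uv}), (\ref{split}) and (\ref{square}), the decrease is at least
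\[
\tfrac34J+\tfrac12q^2-Cj|q|-CJ/w\ge\tfrac12J+\tfrac14q^2 ,
\]
where we used $j^2\le J/w$.

\emph{4. Set the remaining high sites of $Y$ to $s$.} Their neighbors lie in $X$ and are now empty. By Lemma~\ref{pin}(c),
\[
W\ev{1-m_x}=zj+O(j|q|/s+j/w).
\]
With $\phi$ as a trial vector, the decrease is at least
\begin{align*}
&\tfrac12q^2-(zj+\theta)q+Wq\ev{1-m_x}\\
&\qquad=\tfrac12q^2-\theta q+O(q^2/j)\ge\tfrac14\delta q^2,
\end{align*}
since $q$ is an integer.

These decreases cover a fixed fraction of each $\epsilon(\nu_x)$ with $x\in Y$. They also cover a fixed fraction of the bond terms, because each bond counted in $V_Y$ has an end emptied in round 2 or 3. The final energy is at least $E_0$.\eop

Although $T_b$ may be large, the boson hopping is small relative to $V$. Let $K_Y$ be the part of $K$ on bonds inside $Y$, and $N_Y=\sum_{x\in Y}n_x$.

\begin{lemma}\label{form}
$\pm rK_Y\le(C/A)(V_Y+N_Y/s)$.
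\end{lemma}

\pf A bond $\ev{x,y}$ couples a configuration $\omega$ with $(n_x,n_y)=(i,i'-1)$ to the configuration $\omega'$ with $(i-1,i')$. Its contribution to the quadratic form is at most $2r\sqrt{ii'}\,|\phi(\omega)\phi(\omega')|$ in absolute value.

Suppose that neither $i-1$ nor $i'-1$ is low. Then the bond is counted in $V_Y$ in both configurations. Since $j|q|\le J+q^2$, in either configuration we have
\[
r\sqrt{ii'}\le\tfrac12r(n_x+n_y+1)\le\frac{Cr}{j}[J+\epsilon(n_x)+\epsilon(n_y)] .
\]
We combine this with $2|\phi(\omega)\phi(\omega')|\le|\phi(\omega)|^2+|\phi(\omega')|^2$.

Otherwise we may assume by symmetry that $i'-1$ is low. Then $\epsilon(i')\ge Wi'/2$, and the contribution is at most
\begin{align*}
&\frac rjWi'|\phi(\omega')|^2+\frac{rj}{W}i|\phi(\omega)|^2\\
&\qquad\le\frac rj\Big[2\epsilon(i')|\phi(\omega')|^2+\frac is|\phi(\omega)|^2\Big].
\end{align*}
Summing over bonds and configurations, and using $r/j\le1/A$, proves the lemma.\eop

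\section{Phase diagram}

\subsection{Locking of the boson number}\label{lock}

We first show that every ground state of $H$ has $N_b=sN_f$. Fix a sector $(N_b,N_f)$ and expand $e^{-\beta H}$ in the hopping terms, in the occupation basis. The series converges absolutely. Its terms are labeled by histories $n_x(t),m_x(t)$, $0\le t\le\beta$.

Let $\chi_x=1$ if $Wn_x>\kappa$, and $\chi_x=0$ otherwise. We split the local charge as
\begin{equation}
n_x-sm_x=\alpha_x+s\gamma_x,
\end{equation}
where $\alpha_x=n_x-s\chi_x$ and $\gamma_x=\chi_x-m_x$. A boson hop that changes $\chi_x$ is called a \emph{crossing} at $x$. Just before and after a crossing, $n_x$ is intermediate.

The bosonic defects are slow, and we follow them in blocks. Divide $[0,\beta]$ into slabs of a length $\ell$ to be chosen. The block $(x,k)$ is \emph{active} if $x$ is irregular at some time in slab $k$. Blocks $(x,k)$ and $(y,k')$ are adjacent if $d(x,y)\le1$ and $|k-k'|\le1$. An \emph{island} is a connected component of the active blocks. On an inactive block, $n_x$ is constant and equal to $0$ or $s$, so $\alpha_x=0$. In particular, both ends of a boson hop lie in one island.

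The fermionic defects are fast, and we follow them in continuous time. A \emph{segment} is a maximal time interval on one site during which $\gamma_x\neq0$. Along a segment, $\chi_x$ and $m_x$ are constant. A crossing at $x$ starts or ends exactly one segment at $x$. A fermion hop does so at each of its two sites, and we join these two segments. The resulting \emph{lines} do not branch. They are closed, or they end at crossings or at $t=0,\beta$.

Attach each line to the islands containing its end crossings, and call the resulting connected objects \emph{packets}. The charge of a packet at time $t$ is the sum of $\alpha_x$ over its islands plus the sum of $s\gamma_x$ over its lines. This charge is conserved. A fermion hop preserves $\gamma_x+\gamma_y$. A boson hop changes $\alpha_x+\alpha_y$ only through a crossing, and the attached line compensates the change. Finally, $\alpha_x=0$ whenever a site enters or leaves an island.

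We explore a history starting from one or two \emph{roots}, each an island or a line. We repeatedly reveal
\begin{itemize}
\item every line that ends at a crossing in a revealed island;
\item every island containing a point of a revealed line at which the boson number is intermediate.
\end{itemize}
This reveals at least the packets of the roots. Let $S$ be the union of the revealed islands and $Y_k$ its set of sites in slab $k$. Let $\hat S$ be $S$ together with the blocks visited by revealed lines. Every connected component of $\hat S$ contains a root. The \emph{record} $D$ consists of $S$, the boson history on $\bar Y_k$ in each slab, and the revealed lines with their values of $\gamma$. Let $\mathcal T_D$ be the operator obtained by summing all histories with record $D$. Sums over records include integration over their hopping times.

We need three choices of roots: the island of a given block in the first slab; the line through a given site at $t=0$; and, when $b_x^\dagger b_y$ is inserted at a time integrated over a given slab, the islands of $x$ and $y$ in that slab. The insertion is treated as one more boson hop.

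\begin{lemma}\label{sum}
There is an $\ell$, depending only on $z$ and $\delta$, such that for each of these choices
\begin{equation}
\sum_{D:\,|\hat S|=R}\|\mathcal T_D\|\le C_\Lambda\, e^{-\beta E_0-2R},
\end{equation}
where $C_\Lambda$ may depend on the system and the sector but not on $\beta$ or $R$. If the sum is restricted to records for which $S$ avoids the first and last slabs, $C_\Lambda$ can be replaced by $Cs$.
\end{lemma}

\pf \emph{Weight of one record.} Let $D$ be the record of some history. Another history has record $D$ exactly when it agrees with the data in $D$ and obeys two further conditions: the blocks adjacent to $S$ but not in $S$ are inactive, and no revealed segment has an intermediate boson number outside $S$. To see this, note that the data on $\bar Y_k$ make the blocks of $S$ active. The first condition then makes $S$ a union of islands, and the second stops the exploration there.

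Between consecutive recorded hops and slab boundaries, all these requirements say that the configuration stays in a fixed set. Let $P$ project onto that set. The unrecorded hops in such an interval, of length $t$, sum to $Pe^{-tPHP}P$.

Let $Z$ be the set of sites carrying revealed segments in this interval, and let $\phi=P\phi$ be normalized. The unitary $\Phi=\prod_{x\in Z}(f_x+f_x^\dagger)$ reverses $m_x$ on $Z$. Fermion hopping terms that touch $Z$ have zero expectation in both $\phi$ and $\Phi\phi$, and the other hopping terms commute with $\Phi$. Since $m_x\ne\chi_x$ on $Z$,
\[
\ev{\phi,H\phi}\ge\ev{\Phi\phi,H\Phi\phi}+\sum_{x\in Z}\big(\ev{|v(n_x)|}-J/4\big).
\]
Lemma~\ref{frozen} with $Y=Y_k$ applies to $\Phi\phi$. A site of $Z$ that is not intermediate has $|v|\ge s^2/4$. An intermediate one lies in $Y_k$ and contributes at least $s^2/4$ to $V_{Y_k}$. Hence, on the range of $P$,
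\begin{equation}
PHP\ge E_0+c_1V_{Y_k}+c_1s^2|Z|
\end{equation}
for a constant $c_1>0$. A recorded boson hop from $x$ to $y$ has norm at most $r\sqrt{n_x(n_y+1)}$, and a recorded fermion hop has norm at most $\tau$. The insertion has the same bound as a boson hop, without the factor $r$. Thus $e^{\beta E_0}\|\mathcal T_D\|$ is at most the product of these norms times
\begin{equation}\label{weight}
\exp\Big(-c_1\!\int V\,dt-c_1s^2\sum_it_i\Big).
\end{equation}
Here $V=V_{Y_k}$ in slab $k$, and the $t_i$ are the lengths of the revealed segments.

\emph{A small factor for each block.} Let $h$ be the number of recorded boson hops. For a block $(x,k)$ of $S$, either a recorded boson hop touches $x$ or a neighbor during the slab, or $x$ is irregular throughout the slab. By (\ref{irr}),
\begin{equation}\label{size}
R\le2(z+1)h+\frac{z+1}{\ell}\int V\,dt+\sum_i\Big(2+\frac{t_i}{\ell}\Big).
\end{equation}
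Let $\lambda\ge1$ and set $\ell=2\lambda(z+1)/c_1$. By (\ref{size}), we may extract a factor $e^{-\lambda R}$ from (\ref{weight}). The cost is that $c_1$ is replaced by $c_1/2$, each boson hop gains a factor $e^{2(z+1)\lambda}$, and each segment gains a factor $e^{2\lambda}$. We now fix $\hat S$ and $S$ and sum these modified weights.

\emph{Sum over lines.} Fix the boson history. Each revealed line can be traced from a recorded crossing or from the root point at $t=0$. Each segment has at most four choices of time direction and sign. For each segment except the last, we integrate over its length and choose one of $z$ neighbors. The last segment needs no integration, because it stops at the first recorded crossing on its site or at $t=0,\beta$. The sum over lines with a given start is therefore at most
\[
4e^{2\lambda}\sum_{i\ge0}\Big(\frac{8ze^{2\lambda}\tau}{c_1s^2}\Big)^i\le8e^{2\lambda}
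\]
for large $A$. Go through the crossings in a fixed order. Each one either starts a new line or is the end of a line already traced, and a hop has at most two crossings. So, apart from a constant for a root line, the lines are accounted for by giving each boson hop the total factor
\[
B=e^{2(z+1)\lambda}(1+8e^{2\lambda})^2 .
\]

\emph{Sum over boson histories.} In slab $k$, all recorded boson hops lie inside $Y_k$. Their sum is bounded by the nonnegative kernel of $e^{-\ell\mathcal A_k}$, where
\[
\mathcal A_k=\tfrac12c_1V_{Y_k}-BrK_{Y_k}
\]
acts on the boson configurations of $Y_k$. By Lemma~\ref{form} and $N_Y\le s|Y|+V_Y$, for large $A$,
\[
\mathcal A_k\ge\tfrac14c_1V_{Y_k}-|Y_k|/\ell .
\]
So this kernel has operator norm at most $e^{|Y_k|}$.

In the slab of an insertion, the integrated kernel is bounded entry by entry by
\[
Bs\exp\big\{-\ell[\mathcal A_k-(b_x^\dagger b_y+b_y^\dagger b_x)/s]\big\}.
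\]
Indeed, it is part of the first-order term of this exponential, whose expansion has nonnegative entries. Since $b_x^\dagger b_y+b_y^\dagger b_x\le n_x+n_y\le2s+V_{Y_k}$, the norm is at most $Cs\,e^{|Y_k|}$.

The boson numbers on $\bar Y_k\setminus Y_k$ are $0$ or $s$, and so are those of sites entering or leaving $Y_k$. This gives at most $2^{(z+2)R}$ choices. If $S$ meets the first or last slab, the values at $t=0,\beta$ give a further factor of at most $(N_b+1)^{2L}$. Once these values are fixed, the sum over the remaining values at slab boundaries is a matrix element of a product of the above kernels and partial isometries. It is bounded by the product of the norms.

Finally, the graph of blocks has bounded degree. Hence there are at most $C_0^R$ choices of $\hat S$, with $C_0$ depending only on $z$, and at most $2^R$ choices of $S\subset\hat S$. Choose $\lambda$ so that $2^{z+3}C_0e^{1-\lambda}\le e^{-2}$. This fixes $\ell$ and $B$, and $A$ is chosen afterwards.\eop

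Now let $Q=N_b-sN_f\ne0$. A packet that does not reach the last slab has zero charge. For every history, therefore, $Q$ is the sum of those terms $\alpha_x(0)$ and $s\gamma_x(0)$ whose packets reach the last slab. For each such term, take the corresponding island or line as the root. The value of the term, and whether it is counted, are determined by the record. A record that is counted has $R\ge\beta/\ell$.

Apply this identity to $\ev{\psi,Qe^{-\beta H}\psi}$, where $\psi$ is a normalized eigenvector in the sector, with energy $E$. Lemma~\ref{sum} gives
\[
|Q|e^{-\beta E}\le C'_\Lambda\,e^{-\beta(E_0+2/\ell)} .
\]
Letting $\beta\to\infty$ at fixed volume yields $E\ge E_0+2/\ell$. Thus every ground state of $H$ has
\begin{equation}\label{locked}
N_b=sN_f .
\end{equation}

\subsection{Tunneling correlations and fluctuations}\label{corr}

Let $\psi$ be a normalized ground state of $H$ with definite particle numbers. Take an odd number of slabs and insert $b_x^\dagger b_y$, $x\neq y$, in the middle one:
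\[
\ell e^{-\beta E_0}\ev{b_x^\dagger b_y}
=\int dt\,\ev{\psi,e^{-(\beta-t)H}b_x^\dagger b_ye^{-tH}\psi}.
\]
If $\hat S$ meets the first or last slab, then $R\ge\beta/2\ell$. By Lemma~\ref{sum}, these records do not contribute to $\ev{b_x^\dagger b_y}$ as $\beta\to\infty$.

For every other record the two roots belong to the same packet. Otherwise the charge of the packet of $x$ would jump by one at the insertion, and that packet would reach the first or last slab. So $\hat S$ is connected and $R>d(x,y)$. Summing $Cse^{-2R}$ over these $R$ proves Eq.~(\ref{decay}) for $\psi$.

Next, Lemma~\ref{frozen} with $Y=\Lambda$ says that $H+T_bK\ge E_0+cV_\Lambda$. Hence $c\ev{V_\Lambda}\le r|\ev K|$, and Lemma~\ref{form} gives
\begin{equation}\label{Vbound}
\ev{V_\Lambda}+r|\ev K|\le\frac CA\,\frac{N_b}{s}.
\end{equation}
For $N_b>0$ and large $A$, this implies $|\eta_b|\le1/s$. The inequality $n^2\ge sn-s\epsilon(n)$, valid for every $n$, then gives
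\[
\sum_x\ev{n_x^2}\ge(s-1)N_b .
\]
For $N_b=sM$ these are the bounds (\ref{fluct}).

\subsection{Role of the fermion filling factor}\label{filling}

It remains to show that the ground states of $H$ have $N_f=M$. Suppose that a ground state $\psi$ has $N_f=M'\ne M$. By (\ref{locked}), $N_b=sM'$. We shall lower its energy by removing or adding one composite.

Let $F$ be the number of regular sites with $s$ bosons. By (\ref{irr}) and $n\le s+\epsilon(n)$,
\[
M'-(z+2)V_\Lambda\le F\le M' .
\]
By (\ref{irr}) and (\ref{Vbound}), $\ev F\ge M'/2$, and the mean number of sites occupied by bosons is at most $3M'/2$.

If $M'>M$, let $P_x$ project onto $n_x=s$ with no bosons on the neighbors of $x$. If $M'<M$, let $P_x$ project onto the absence of bosons on $x$ and on its neighbors. In the second case $(z+1)M'\le L/2$, so $\sum_x\|P_x\psi\|^2\ge L/4$. In both cases this sum is positive and at least $M'/2$.

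The eigenvalue equation gives
\[
\ev{P_x\psi,(H-E_0)P_x\psi}=T_b\ev{P_x\psi,K(1-P_x)\psi}.
\]
Each contributing bond $\ev{y,y'}$ has an end $y$ that neighbors $x$ and is empty in the range of $P_x$. Its contribution is therefore at most $r\|P_x\psi\|\ev{n_y+n_{y'}}^{1/2}$. By the Cauchy-Schwarz inequality, the sum over $x$ is at most
\[
Cr\Big(sM'\sum_x\|P_x\psi\|^2\Big)^{1/2}\le Cr\sqrt s\sum_x\|P_x\psi\|^2 .
\]
Hence, for some $x$, the vector $P_x\psi$ is nonzero and has mean energy at most
\begin{equation}\label{local}
E_0+CJ/A .
\end{equation}
Let $X$ consist of this site and its neighbors, and put $a=a(s)$.

\emph{Case $M'>M$.} In this sector $p(N_f)-p(N_f-m_x)=Jm_x/4$. By (\ref{split}), (\ref{square}) and $g_xg_x^\dagger\le z$, the mean energy of $P_x\psi$ is at least
\[
E_0+zJ+\frac J4-\frac{z\tau^2}{a-J/4}=E_0+\frac J4+O(J/w).
\]
This contradicts (\ref{local}).

\emph{Case $M'<M$.} Let $\phi$ be a normalized lowest eigenvector of $H_{X,0}$ among states with $N_f=M'$. Its eigenvalue $E$ is bounded by (\ref{local}), so Lemma~\ref{pin}(a) applies at every site of $X$. The vector $\xi=(1-m_x)\phi$ satisfies
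\[
(H_x'-E)\xi=\tau g_x^\dagger f_x\phi .
\]
Lemma~\ref{pin}(a) and (\ref{small}) give
\begin{gather*}
\|\xi\|^2=1-O(1/w),\qquad\|g_x^\dagger\xi\|^2=z-O(1/w),\\
|\ev{\xi,(H'_x-E)\xi}|\le\tau\|g_x\phi\|\,\|f_x\phi\|\le CJ/j .
\end{gather*}
Commuting $H_x'$ with $g_x^\dagger$ also gives $\|(H'_x-E)g_x^\dagger\xi\|\le Cs^2$.

Now place $s$ bosons at $x$ and take the trial vector
\[
\Xi=f_x^\dagger\xi+\frac{\tau}{Ws}g_x^\dagger\xi .
\]
It has $\|\Xi\|^2=1+O(1/w)$ and $N_f=M'+1\le M$, so $p(N_f)-p(N_f-m_x)=-Jm_x/4$ on it. By (\ref{split}),
\begin{align*}
\ev{\Xi,(H-E)\Xi}={}&(zJ-J/4)\|\Xi\|^2+\ev{\xi,(H'_x-E)\xi}\\
&+\frac{J}{Ws}\ev{g_x^\dagger\xi,(H'_x-E+a+\tfrac J4)g_x^\dagger\xi}\\
&-2J\|g_x^\dagger\xi\|^2\\
={}&-J/4+O(J/j).
\end{align*}
By (\ref{local}), the mean energy of $\Xi$ is below $E_0$, which is impossible.

Thus the ground states of $H$ are exactly the ground states of $\hH$ with $N_f=M$ and $N_b=sM$. Section~\ref{corr} now gives parts (ii) and (iii) of Theorem~\ref{main}. Moreover, $\mathcal E(N_b)-\mu N_b$ is minimal at $N_b=sM$ for every allowed $\theta$. Taking $\theta=\pm(1-\delta)/2$ gives part (i), with $\mu_0$ the value of $\mu$ at $\theta=0$. This completes the proof.

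\subsection{Role of the fermion tunneling}

The insulator disappears if the coupling is switched off, and a large system needs fast fermions as well. Let $z_M$ be the largest mean degree of a subgraph of $\Lambda$ with $M$ sites. On periodic cubic lattices $z_M\to z$ as $M\to\infty$.

\begin{proposition}
Let $T_b>0$ and $N_b\ge1$. If $U_{bf}=0$, every ground state has
\begin{equation}\label{free}
\eta_b\ge1-\frac{U_{bb}}{2zT_b}.
\end{equation}
If $U_{bf}\le-sU_{bb}$, $N_f=M$ and $N_b=sM$, every ground state has
\begin{equation}\label{drop}
\eta_b\ge\frac{z_M}{z}-\frac{U_{bb}}{2zT_b}-\frac{|T_f|}{sT_b}.
\end{equation}
\end{proposition}

\pf Set $U_{bb}=1$. In the second case the interaction equals
\[
\sum_x\big[\tfrac12(n_x-sm_x)^2+(W-s)n_x(1-m_x)\big]\ge0
\]
up to a constant, which we drop. The ground-state energy is therefore at least $-zT_b\eta_bN_b-z|T_f|M$. For a trial state, fill a subgraph of mean degree $z_M$ with the fermions, and put all bosons in the uniform orbital on it. The boson numbers are then binomial with mean $s$, so the energy is at most $-z_MT_bN_b+N_b/2$. Comparing the two bounds gives (\ref{drop}).

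For $U_{bf}=0$ the fermions decouple. The same comparison, with the interaction $\frac12\sum_x(n_x-\rho_b)^2$ and the uniform orbital on $\Lambda$, gives (\ref{free}).\eop

For $T_b\gg U_{bb}$, the fermions of Theorem~\ref{main} therefore reduce $\eta_b$ from nearly $1$ to at most $1/s$. By Eq.~(\ref{drop}), such a reduction in a large system of composites requires $|T_f|\gtrsim sT_b$, whatever the strength of the attraction. The bound (\ref{drop}) is empty for a single fermion, since $z_1=0$. This is why attraction alone suffices on the three-site ring.

\section{Conclusions}

We have shown that the Bose-Fermi-Hubbard model has an interaction-induced bosonic insulator in every dimension, at every boson density and at every ratio $T_b/U_{bb}$. The three features observed on the three-site ring, namely incommensurate filling, strong bosonic tunneling and large number fluctuations, all persist in the thermodynamic limit. They are accompanied by a charge gap and by exponential decay of boson coherence, with bounds independent of the volume.

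The conditions (\ref{cond}) are sufficient and have not been optimized. They require $s\ge(Ar)^6$, with $|U_{bf}|$ and $|T_f|$ both large compared with $T_b$, and we make no claim that they are within experimental reach. The theorem does not determine whether the composites themselves move, crystallize or cluster. Their arrangement, and the smallest $s$ that gives an insulator for a given $T_b/U_{bb}$, remain open.

\end{document}
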